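\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Elementary long-range scattering on lattices]{An elementary proof of long-range asymptotic completeness on general lattices}
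\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tadano's theorem that long-range perturbations of difference operators on $\ell^2(\Z^d;\C^n)$ have complete modified wave operators with Isozaki--Kitada modifiers. Existence and completeness both follow from one estimate for the free evolution, proved by integration by parts. We use no Mourre theory, resolvent estimates, Hamilton flow, or calculus of Fourier integral operators.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the long-range scattering theorem of Tadano \cite{T3} for difference operators on $\C^n$-valued functions on $\Z^d$. The theorem applies to discrete Schr\"odinger operators on periodic graphs, of which \cite{AIM} describes many examples.

We work in $\HS=\ell^2(\Z^d;\C^n)$ and write $\jap{x}=(1+|x|^2)^{1/2}$ and
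\[
\hat u(\xi)=(2\pi)^{-d/2}\sum_{x\in\Z^d}e^{-ix\cdot\xi}u(x),\qquad \xi\in\T^d=(\R/2\pi\Z)^d .
\]
The Fourier multiplier with symbol $f(\xi)$ is denoted by $f(D)$. The operator under study is
\[
H=H_0+V,
\]
where $H_0$ is the Fourier multiplier with matrix symbol $H_0(\xi)$, and $V$ is multiplication by a matrix $V(x)$.

\begin{ass}\label{ass}
(1) $H_0(\xi)$ is Hermitian and smooth on $\T^d$. Equivalently, $H_0$ is a self-adjoint convolution operator with rapidly decreasing kernel.

(2) $V=V_\ell+V_S$, where $V_\ell(x)$ is a real scalar and $V_S(x)$ is a real diagonal matrix. For some $\rho>0$ and all multi-indices $\alpha$,
\[
|\tilde\partial^\alpha V_\ell(x)|\le C_\alpha\jap{x}^{-\rho-|\alpha|},\qquad |V_S(x)|\le C\jap{x}^{-1-\rho},
\]
where $\tilde\partial_jf(x)=f(x)-f(x-e_j)$.
\end{ass}

Let $\Sigma=\{(\xi,E)\in\T^d\times\R\mid\det(H_0(\xi)-E)=0\}$ be the union of the Fermi surfaces.

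\begin{defn}\label{nonthr}
An energy $E_0\in\sigma(H_0)$ is \emph{non-threshold} if every point $(\xi_0,E_0)\in\Sigma$ has an open neighborhood $G$ in which $\Sigma$ is the graph of a smooth function $\lambda$, defined near $\xi_0$, with $\nabla\lambda(\xi_0)\neq0$. We write $\Gamma(H_0)$ for the set of these energies.
\end{defn}

The following is the main theorem of \cite{T3}. Here $E_{H_0}$ and $E_H$ are the spectral measures, and $\HS_\ac$ denotes the absolutely continuous subspace.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold, and let $\Gamma\Subset\Gamma(H_0)$ be a Borel set. There are bounded operators $J_\pm$, the Isozaki--Kitada modifiers \eqref{J} below, for which the limits
\begin{equation}\label{WO}
W^\pm=\slim_{t\to\pm\infty}e^{itH}J_\pm e^{-itH_0}E_{H_0}(\Gamma)
\end{equation}
exist and satisfy:
\begin{itemize}
\item[i)] $HW^\pm=W^\pm H_0$;
\item[ii)] $\|W^\pm u\|=\|E_{H_0}(\Gamma)u\|$ for all $u\in\HS$;
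\item[iii)] $\Ran W^\pm=E_H(\Gamma)\HS_\ac(H)$.
\end{itemize}
\end{thm}

Our argument also covers the particular modifiers used in \cite{T3}; see Remark \ref{rem:T}.

For short-range perturbations of periodic graphs, see Parra and Richard \cite{PR}. In the long-range case, Nakamura \cite{N} proved the existence of modified wave operators on the square lattice. Tadano \cite{T1} proved existence and completeness for $n=1$, assuming that the Hessian of $H_0(\xi)$ is invertible almost everywhere. That proof uses the Hamilton flow, stationary phase and the Enss method. The hexagonal lattice was reduced to the scalar case in \cite{T2}, with the help of Mourre theory. The only earlier proof of the general theorem known to us is that of \cite{T3}. It combines Mourre theory, radiation estimates, Kato smoothness, exact solutions of the eikonal equation, and a calculus of Fourier integral operators.

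Three observations let us do without these tools. Let $F$ be the oscillatory operator with phase $x\cdot\xi+\Phi(x,\xi)$ and amplitude $1$.
\begin{itemize}
\item[(a)] In the matrix of $FF^*$, the factor $e^{i(\Phi(x,\xi)-\Phi(y,\xi))}$ can be treated as an amplitude, however small $\rho$ is. Boundedness and compactness then follow from the decay of Fourier coefficients.
\item[(b)] The product $F^*F$, which \cite{T1,T3} handle by Poisson summation and pseudodifferential calculus, need not be computed. It is controlled by $FF^*$, because $X^*X$ and $XX^*$ have the same eigenvalues for a square matrix $X$.
\item[(c)] One propagation estimate gives both existence and completeness, with no condition on Hessians. It tolerates short-range errors, so finitely many integrations along straight lines produce the phases.
\end{itemize}

Several other ingredients are borrowed. The form of the modifiers is due to Isozaki and Kitada \cite{IK}. The completeness argument is that of Enss \cite{E}, in the formulation by compact operators found in \cite{M,D}. As in \cite{IK,T1}, our outgoing and incoming cutoffs carry the phase of the modifier. Solving the eikonal equation by iteration, and viewing $e^{i\Phi}$ as an oscillating symbol, are ideas used by Yafaev for operators on $\R^d$; see \cite{Y}. Multiplying the modifier on the left by a band projection comes from \cite{T3}, and Lemma \ref{ext} from \cite{N}. We prove everything that we use from these works.

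Section \ref{sec:pre} decomposes $H_0$ into bands and establishes (a) and (b). The propagation estimate occupies Section \ref{sec:prop}. The phases are built in Section \ref{sec:phase} and the modifiers in Section \ref{sec:mod}. Section \ref{sec:proof} concludes the proof.

\section{Preliminaries}\label{sec:pre}

Decreasing $\rho$, we may assume that $\rho=2/(2N+1)$ with an integer $N\ge1$. With $\e=\rho/2$ we then have
\begin{equation}\label{rho}
N\rho<1,\qquad (N+1)\rho=1+\e .
\end{equation}
We write $A\equiv B$ if $A-B$ is compact. We often use Peetre's inequality $\jap{x+z}^m\le C\jap{x}^m\jap{z}^{|m|}$, and Schur's test, by which a matrix with entries $O(\jap{x-y}^{-d-1})$ is bounded on $\HS$.

\subsection{Decomposition into bands}

Let $E_0\in\Gamma(H_0)$, and shrink the neighborhoods $G$ of Definition \ref{nonthr} so that $\nabla\lambda$ does not vanish. By compactness they cover $\Sigma\cap\{|E-E_0|<\delta\}$ for some $\delta>0$. Also $E_0$ is an interior point of $\sigma(H_0)$, because each $\lambda$ is an open map. Thus $\Gamma(H_0)$ is open, and we can fix a real $\psi\in C_c^\infty(\Gamma(H_0))$ with $\psi=1$ on $\Gamma$.

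Let $\mu_1(\xi)\le\dots\le\mu_n(\xi)$ be the eigenvalues of $H_0(\xi)$, which are continuous, and put $\mu_0=-\infty$. Let $P_k(\xi)$ be the orthogonal projection onto $\Ker(H_0(\xi)-\mu_k(\xi))$. Suppose that $\mu_k(\xi_0)\in\Gamma(H_0)$. Near $\xi_0$, all $\mu_j$ with $\mu_j(\xi_0)=\mu_k(\xi_0)$ coincide with the function $\lambda$ of Definition \ref{nonthr}, and the others stay away from it. Hence, near $\xi_0$, the set $\{j\mid\mu_j=\mu_k\}$ is constant, $\mu_k$ is smooth without critical points, and $P_k$ is smooth, being a Riesz integral. It follows that
\[
U_k=\{\xi\mid\mu_k(\xi)\in\Gamma(H_0),\ \mu_{k-1}(\xi)<\mu_k(\xi)\}
\]
is open and closed in the open set $\mu_k^{-1}(\Gamma(H_0))$. So $K_k=U_k\cap\mu_k^{-1}(\supp\psi)$ is compact.

Put $p_k=\psi(\mu_k)P_k$ on $U_k$ and $p_k=0$ elsewhere. This function is smooth and vanishes outside $K_k$. Let $\Pi_k=p_k(D)$, and choose a real $\lambda_k\in C^\infty(\T^d)$ equal to $\mu_k$ near $K_k$. Each distinct eigenvalue of $H_0(\xi)$ in $\Gamma(H_0)$ belongs to exactly one $k$ with $\xi\in U_k$, so
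\begin{equation}\label{bands}
\begin{gathered}
\Pi_k\Pi_l=0\quad(k\neq l),\qquad \sum_{k=1}^n\Pi_k^m=\psi(H_0)^m\quad(m\ge1),\\
H_0\Pi_k=\Pi_kH_0=\lambda_k(D)\Pi_k .
\end{gathered}
\end{equation}
Since $\nabla\lambda_k\ne0$ on $K_k$, the range of $\Pi_k$ lies in $\HS_\ac(H_0)$. Hence so does the range of $E_{H_0}(\Gamma)$.

\subsection{Symbols and oscillatory operators}

Let $S^m$ be the class of real smooth functions on $\R^d\times\T^d$ with
\[
|\partial_x^\alpha\partial_\xi^\beta f(x,\xi)|\le C_{\alpha\beta}\jap{x}^{m-|\alpha|}.
\]
Let $\A^m$ be the class of matrix-valued functions on $\Z^d\times\T^d$, smooth in $\xi$, with $|\partial_\xi^\beta a(x,\xi)|\le C_\beta\jap{x}^m$. No regularity in $x$ is required in $\A^m$. A subset of either class is \emph{bounded} if the constants are uniform on it.

\begin{lem}[{\cite[Lemma 2.1]{N}}]\label{ext}
$V_\ell$ is the restriction to $\Z^d$ of a function $\tilde V(x)\in S^{-\rho}$.
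\end{lem}

\begin{proof}
Take an even real $\omega\in C_c^\infty((-2\pi,2\pi)^d)$ with $\sum_{m\in\Z^d}\omega(\xi+2\pi m)=1$, and define Schwartz functions
\[
\gamma_\alpha(x)=(2\pi)^{-d}\int_{\R^d}e^{ix\cdot\xi}\omega(\xi)\prod_{j=1}^d\Bigl(\frac{i\xi_j}{1-e^{-i\xi_j}}\Bigr)^{\alpha_j}d\xi .
\]
Then $\gamma_0$ is real, $\gamma_0(y)=\delta_{y,0}$ on $\Z^d$, and $\partial^\alpha\gamma_0=\tilde\partial^\alpha\gamma_\alpha$. So $\tilde V(x)=\sum_y\gamma_0(x-y)V_\ell(y)$ extends $V_\ell$. Summation by parts gives $\partial^\alpha\tilde V(x)=\sum_y\gamma_\alpha(x-y)\tilde\partial^\alpha V_\ell(y)=O(\jap{x}^{-\rho-|\alpha|})$.
\end{proof}

For $\Phi\in S^{1-\rho}$ and $a\in\A^0$ we set
\[
F[a]u(x)=(2\pi)^{-d/2}\int_{\T^d}e^{i(x\cdot\xi+\Phi(x,\xi))}a(x,\xi)\hat u(\xi)\,d\xi,\qquad F=F[1].
\]
When $\Phi=0$ we write $\Op(a)$ for $F[a]$. Note that $g(x)F[a]f(D)=F[gaf]$.

\begin{lem}\label{calc}
Let $\Phi\in S^{1-\rho}$ and $a,b\in\A^0$.

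(1) The operators $F[a]$ and $\jap{x}^{\e}\bigl(F[a]F[b]^*-\Op(a)\Op(b)^*\bigr)$ are bounded, uniformly for $\Phi,a,b$ in bounded sets. In particular, $F[a]F[b]^*\equiv\Op(a)\Op(b)^*$, and $F[a]$ is compact if $a\in\A^{-\rho}$.

(2) $F^*F\equiv1$.

(3) For scalar $f\in C^\infty(\T^d)$ there is $r\in\A^{-1-\rho}$ such that
\[
f(D)F=F[f(\xi+\nabla_x\Phi)+r].
\]
Moreover, $[f(D),F]$ is compact for every smooth matrix-valued $f$.
\end{lem}

\begin{proof}
(1) With $F[b]^*$ defined at first on finitely supported vectors, the matrix of $F[a]F[b]^*$ is
\begin{equation}\label{kernel}
\begin{gathered}
M(x,y)=(2\pi)^{-d}\int_{\T^d}e^{i(x-y)\cdot\xi}c_{x,y}(\xi)\,d\xi,\\
c_{x,y}(\xi)=e^{i(\Phi(x,\xi)-\Phi(y,\xi))}a(x,\xi)b(y,\xi)^* .
\end{gathered}
\end{equation}
We have $|\partial_\xi^\beta(\Phi(x,\xi)-\Phi(y,\xi))|\le C_\beta\jap{x-y}^{1-\rho}$. If $|x-y|\le|x|/2$, this follows from the mean value theorem. Otherwise $|x|,|y|\le3|x-y|$, and we estimate the two terms separately. Therefore
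\begin{equation}\label{amp}
|\partial_\xi^\beta c_{x,y}(\xi)|\le C_\beta\jap{x-y}^{(1-\rho)|\beta|}.
\end{equation}
Each integration by parts in \eqref{kernel} thus gains $\jap{x-y}^{-\rho}$, and $M(x,y)=O(\jap{x-y}^{-m})$ for every $m$. Schur's test with $b=a$ shows that $F[a]^*$, and hence $F[a]$, is bounded.

Let $M_0$ be the matrix \eqref{kernel} for $\Phi=0$. Then $M-M_0=O(\jap{x-y}^{-m})$ for every $m$, and also
\[
|M(x,y)-M_0(x,y)|\le C\sup_\xi|\Phi(x,\xi)-\Phi(y,\xi)|\le C\jap{x}^{-\rho}\jap{x-y}^{1+\rho}.
\]
The geometric mean of these bounds is $O(\jap{x}^{-\e}\jap{x-y}^{-d-1})$ for large $m$, so Schur's test applies again. All constants are uniform on bounded sets. The compactness statements follow because negative powers of $\jap{x}$ are compact on $\HS$.

(2) Take a real $\zeta\in C_c^\infty(\R^d)$ equal to $1$ near $0$. For $L\ge1$, let $F_L$ be the operator $F$ with $\Phi$ replaced by $\zeta(x/L)\Phi$. These functions form a bounded set in $S^{1-\rho}$.

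Since $F_Lu(x)=u(x)$ outside a finite set of $x$, the operator $F_L-1$ has finite rank. So $F_L$ is the direct sum of a square matrix, acting on $\Ran(F_L-1)+\Ran(F_L^*-1)$, and an identity operator. Hence $F_L^*F_L$ and $F_LF_L^*$ are unitarily equivalent. For the Schatten norm of any order $\nu>d/\e$, part (1) now gives
\[
\|F_L^*F_L-1\|_\nu=\|F_LF_L^*-1\|_\nu\le C\|\jap{x}^{-\e}\|_\nu<\infty,
\]
with $C$ independent of $L$.

Fix $y$. The matrix entry $F_L(x,y)$ equals $F(x,y)$ once $L$ is large. Integration by parts as in (1) shows that it is $O(\jap{x}^{-m})$ for every $m$, uniformly in $L$. Since the $F_L$ are uniformly bounded, $F_L\to F$ strongly, and so $F_L^*F_L\to F^*F$ weakly. The Schatten norm is lower semicontinuous under weak limits, being a supremum of traces against finite rank operators. Thus $\|F^*F-1\|_\nu<\infty$.

(3) Write $f(\xi)=\sum_zf_ze^{-iz\cdot\xi}$, with $f_z$ rapidly decreasing. Then $f(D)F$ has the amplitude
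\[
\sum_zf_ze^{-iz\cdot(\xi+\nabla_x\Phi(x,\xi))}e^{iQ_z(x,\xi)},
\]
where $Q_z(x,\xi)=\Phi(x-z,\xi)-\Phi(x,\xi)+z\cdot\nabla_x\Phi(x,\xi)$. Taylor's formula gives $|\partial_\xi^\beta Q_z|\le C_\beta\jap{z}^{3+\rho}\jap{x}^{-1-\rho}$. Replacing $e^{iQ_z}$ by $1$ therefore changes the sum by an element of $\A^{-1-\rho}$, which proves the formula. Since $Ff(D)=F[f]$, the commutator has an amplitude in $\A^{-\rho}$ and is compact. As $F$ is scalar, the matrix case follows entry by entry.
\end{proof}

\section{Propagation estimate}\label{sec:prop}

In this section and the next, $\lambda\in C^\infty(\T^d)$ is real, and $K\subset\T^d$ is a compact set on which $v=\nabla\lambda$ does not vanish. For $|\kappa|<1$ define the cones
\[
C_\kappa^\pm=\{(x,\xi)\in\R^d\times\T^d\mid\pm x\cdot v(\xi)\ge\kappa|x||v(\xi)|\}.
\]
Adding a positive multiple of $v$ to a vector does not increase its angle with $v$. So for $(y,\xi)\in C_\kappa^+$ and $t\ge0$,
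\begin{equation}\label{cone}
(y+tv,\xi)\in C_\kappa^+,\qquad |y+tv|^2\ge(1-|\kappa|)(|y|^2+t^2|v|^2).
\end{equation}

We call $a\in\A^0$ \emph{short-range on $C_\kappa^\pm$} if $a=a'+a''$, where $a'\in\A^{-1-\e}$, $a''=0$ on $C_\kappa^\pm$, and both terms vanish for $\xi\notin K$.

\begin{prop}\label{propag}
Let $\Phi\in S^{1-\rho}$ and $-1<\kappa<\kappa'<1$. If $a$ is short-range on $C_\kappa^\pm$ and $b\in\A^0$ vanishes outside $C_{\kappa'}^\pm$, then
\[
\|F[a]e^{-it\lambda(D)}F[b]^*\|\le C\jap{t}^{-1-\e},\qquad\pm t\ge0 .
\]
\end{prop}

\begin{proof}
Replacing $\lambda$ by $-\lambda$ exchanges the signs, so we treat the upper one. We may assume $t\ge1$. If $\xi\in K$ and $(y,\xi)\in C_{\kappa'}^+$, then by \eqref{cone} the point $z=y+tv(\xi)$ satisfies $(z,\xi)\in C^+_{\kappa'}$ and $|z|\ge c_0(|y|+t)$, with a fixed $c_0>0$. Split
\[
a=a_1+a_2,\qquad a_1=\one_{\{|x|\ge c_0t/2\}}\,a'.
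\]
The amplitudes $t^{1+\e}a_1$ and $a_2$ stay in a bounded subset of $\A^0$. By Lemma \ref{calc}\,(1), $\|F[a_1]\|\le Ct^{-1-\e}$.

Suppose that $a_2(x,\xi)b(y,\xi)^*\ne0$. Then either $|x|\le|z|/2$, or $(x,\xi)\notin C_\kappa^+$. In the second case the angle between $x$ and $z$ is at least $\arccos\kappa-\arccos\kappa'>0$. In both cases $|x-z|\ge c(|x|+|z|)$, and so
\[
|x-y-tv(\xi)|\ge c'\Lambda,\qquad\Lambda=|x|+|y|+t .
\]
The matrix of $F[a_2]e^{-it\lambda(D)}F[b]^*$ is given by \eqref{kernel}, with $a_2$ in place of $a$ and with the phase $(x-y)\cdot\xi-t\lambda(\xi)$. On the support of $c_{x,y}$, the gradient of this phase has length at least $c'\Lambda$, and all its derivatives are $O(\Lambda)$. By \eqref{amp}, each integration by parts gains $\Lambda^{-\rho}$. The matrix entries are therefore $O(\Lambda^{-m})$ for every $m$, and the Hilbert--Schmidt norm is $O(t^{-m})$ for every $m$.
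\end{proof}

\begin{cor}\label{point}
Let $a$ be short-range on $C_\kappa^\pm$ for some $\kappa\in(-1,1)$. As $t\to\pm\infty$, we have $\|F[a]e^{-it\lambda(D)}u\|=O(|t|^{-1-\e})$ for finitely supported $u$, and $F[a]e^{-it\lambda(D)}\to0$ strongly.
\end{cor}

\begin{proof}
For $y\in\Z^d$, the amplitude $b(x,\xi)=\delta_{x,0}\,e^{i(y\cdot\xi-\Phi(0,\xi))}$ is supported in every cone. Since $F[b]w(x)=\delta_{x,0}w(y)$, the range of $F[b]^*$ consists of all vectors supported at $y$. Proposition \ref{propag} gives the first claim, and the second follows by density.
\end{proof}

\section{Phase functions}\label{sec:phase}

\begin{prop}\label{phase}
There exist $\Phi_\pm\in S^{1-\rho}$, $w_\pm\in S^{-1-\e}$ and $R>0$ such that
\begin{equation}\label{eik}
\lambda(\xi+\nabla_x\Phi_\pm(x,\xi))+\tilde V(x)-\lambda(\xi)=w_\pm(x,\xi)
\end{equation}
whenever $(x,\xi)\in C^\pm_{-1/2}$, $\xi\in K$ and $|x|\ge R$.
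\end{prop}

\begin{proof}
Changing the signs of $\lambda$ and $\tilde V$ reduces the lower sign to the upper one. Choose an open $U\supset K$ with $\inf_U|v|>0$, and let
\[
\OO=\{(x,\xi)\in\R^d\times U\mid x\cdot v(\xi)>-\tfrac34|x||v(\xi)|\}.
\]
Define $S^m(\OO)$ by imposing the estimates of $S^m$ on $\OO$ only.

\textbf{Step 1.} Let $q\in S^{-\mu}(\OO)$ with $0<\mu<1$. We claim that
\begin{align*}
g(x,\xi)&=\int_0^\infty\bigl(q(x+sv,\xi)-q(sv,\xi)\bigr)\,ds\\
&=\int_0^1\!\!\int_0^\infty x\cdot(\nabla_xq)(\tau x+sv,\xi)\,ds\,d\tau
\end{align*}
belongs to $S^{1-\mu}(\OO)$ and solves $v\cdot\nabla_xg=-q$.

By \eqref{cone} and the remark preceding it, $(\tau x+sv,\xi)\in\OO$ and $\jap{\tau x+sv}\ge c(\tau\jap{x}+s)$. A derivative in $\xi$ does not worsen the bound on the last integrand, since each factor $s$ comes with one more $x$-derivative of $q$. A derivative in $x$ either removes the factor $x$ or gains $\tau/(\tau\jap{x}+s)\le\jap{x}^{-1}$. Hence
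\[
|\partial_x^\alpha\partial_\xi^\beta g|\le C\jap{x}^{1-|\alpha|}\int_0^1\!\!\int_0^\infty(\tau\jap{x}+s)^{-1-\mu}\,ds\,d\tau\le C'\jap{x}^{1-\mu-|\alpha|}.
\]
Finally, $v\cdot\nabla_xg=\int_0^\infty\partial_s[q(x+sv,\xi)]\,ds=-q$.

\textbf{Step 2.} For $j=0,\dots,N$ we construct $\Psi_j\in S^{1-\rho}(\OO)$ such that
\[
q_j:=\lambda(\xi+\nabla_x\Psi_j)+\tilde V-\lambda(\xi)\in S^{-(j+1)\rho}(\OO).
\]
Start with $\Psi_0=0$. If $j<N$, then $(j+1)\rho<1$ by \eqref{rho}, and Step 1 gives $g_j\in S^{1-(j+1)\rho}(\OO)$ with $v\cdot\nabla_xg_j=-q_j$. Put $\Psi_{j+1}=\Psi_j+g_j$. Then
\[
q_{j+1}=\int_0^1\bigl[v(\xi+\nabla_x\Psi_j+\tau\nabla_xg_j)-v(\xi)\bigr]\,d\tau\cdot\nabla_xg_j .
\]
The integral is in $S^{-\rho}(\OO)$, so $q_{j+1}\in S^{-(j+2)\rho}(\OO)$. By \eqref{rho}, the last error $q_N$ is in $S^{-1-\e}(\OO)$.

Take $\theta\in S^0$ with support in $\OO$ and equal to $1$ near the set in the statement, with $R=2$. A product of cutoffs in $|x|$, in $\xi$ and in $x\cdot v/(|x||v|)$ will do. Then $\Phi_+=\theta\Psi_N$ and $w_+=\theta q_N$ satisfy \eqref{eik}.
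\end{proof}

\section{The modifiers and the directional cutoffs}\label{sec:mod}

For each $k$, we apply Sections \ref{sec:prop} and \ref{sec:phase} with $\lambda=\lambda_k$ and $K=K_k$. Let $\Phi_\pm^k$ be any functions with the properties in Proposition \ref{phase}, and let $F_\pm^k[a]$ and $F_\pm^k$ be the corresponding operators. With the phase functions $\varphi_\pm^k=x\cdot\xi+\Phi_\pm^k$, the Isozaki--Kitada modifiers are
\begin{equation}\label{J}
J_\pm u(x)=\sum_{k=1}^n(2\pi)^{-d/2}\int_{\T^d}e^{i\varphi_\pm^k(x,\xi)}p_k(\xi)^2\,\hat u(\xi)\,d\xi .
\end{equation}
Thus $J_\pm=\sum_kF_\pm^k\Pi_k^2$. By Lemma \ref{calc}, these operators are bounded and
\begin{equation}\label{Jtilde}
J_\pm\equiv\tilde J_\pm:=\sum_{k=1}^n\Pi_kF_\pm^k\Pi_k .
\end{equation}

Next take a real $\sigma\in C^\infty(\R)$ with $\sigma(s)+\sigma(-s)=1$ and $\sigma(s)=0$ for $s\le-1/4$. Define $b_\pm^k\in\A^0$ by
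\[
b_\pm^k(x,\xi)=\sigma\Bigl(\pm\frac{x\cdot\nabla\lambda_k(\xi)}{|x||\nabla\lambda_k(\xi)|}\Bigr)p_k(\xi)\qquad(x\neq0,\ \xi\in K_k),
\]
and by $b_\pm^k=0$ otherwise. The outgoing and incoming cutoffs are
\[
A_\pm=\sum_{k=1}^nF_\pm^k[b_\pm^k]^* .
\]
Since $b_\pm^lp_k=0$, we have
\begin{equation}\label{orth}
\Pi_kF_\pm^l[b_\pm^l]^*=0\qquad(k\ne l).
\end{equation}

\begin{lem}\label{alg}
$\tilde J_\pm^*\tilde J_\pm\equiv\psi(H_0)^4$ and $\tilde J_+A_++\tilde J_-A_-\equiv\psi(H)^3$.
\end{lem}

\begin{proof}
By \eqref{bands} and Lemma \ref{calc}\,(2), (3),
\[
\tilde J_\pm^*\tilde J_\pm=\sum_k\Pi_k(F_\pm^k)^*\Pi_k^2F_\pm^k\Pi_k\equiv\sum_k\Pi_k^4=\psi(H_0)^4 .
\]
By \eqref{orth} and Lemma \ref{calc}\,(1),
\[
\tilde J_\pm A_\pm=\sum_k\Pi_kF_\pm^k[p_k]F_\pm^k[b_\pm^k]^*\equiv\sum_k\Pi_k^2\Op(b_\pm^k)^* .
\]
As $\Op(b_+^k+b_-^k)=\one_{\{x\ne0\}}\Pi_k\equiv\Pi_k$, the sum over both signs is $\psi(H_0)^3$ modulo compact operators. Finally, $\psi(H)\equiv\psi(H_0)$, because $V$ is compact and $\psi$ is a uniform limit of polynomials on bounded intervals.
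\end{proof}

\begin{lem}\label{dyn}
The operators $T_\pm=H\tilde J_\pm-\tilde J_\pm H_0$ are compact. As $t\to\pm\infty$:

(1) $\|T_\pm e^{-itH_0}u\|=O(|t|^{-1-\e})$ for finitely supported $u$;

(2) $\|T_\pm e^{-itH_0}A_\pm\|=O(|t|^{-1-\e})$;

(3) $A_\mp^*e^{-itH_0}\to0$ strongly.
\end{lem}

\begin{proof}
Fix $k$ and the sign, and omit them from the notation. Put $h=\lambda(D)+V_\ell$. By \eqref{bands}, $H\Pi-\Pi h=V\Pi-\Pi V_\ell$. The matrix of this operator is $V(x)-V_\ell(y)$ times a rapidly decreasing function of $x-y$, and
\[
|V(x)-V_\ell(y)|\le C\jap{y}^{-1-\rho}\jap{x-y}^{2+\rho}.
\]
So $H\Pi-\Pi h=B\jap{x}^{-1-\rho}$ with $B$ bounded, by Schur's test. Next, Lemma \ref{calc}\,(3) gives $hF-F\lambda(D)=F[q]$, where
\[
q=\lambda(\xi+\nabla_x\Phi)+\tilde V-\lambda(\xi)+r\in\A^{-\rho},\qquad r\in\A^{-1-\rho}.
\]
The $k$-th term of $T_\pm$ is therefore
\begin{equation}\label{T}
\begin{aligned}
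H\Pi F\Pi-\Pi F\Pi H_0&=(H\Pi-\Pi h)F\Pi+\Pi\bigl(hF-F\lambda(D)\bigr)\Pi\\
&=BF[\jap{x}^{-1-\rho}p]+\Pi F[qp].
\end{aligned}
\end{equation}
Both amplitudes are in $\A^{-\rho}$, so $T_\pm$ is compact. Both are also short-range on $C^\pm_{-1/2}$. For $qp$ this follows from \eqref{eik}: take $a'=(w+r)p$ for $|x|\ge R$ and $a'=qp$ for $|x|<R$.

The operator \eqref{T} has the right factor $\Pi_k$, and $\Pi_ke^{-itH_0}=\Pi_ke^{-it\lambda_k(D)}$. Thus (1) follows from Corollary \ref{point}. By \eqref{orth}, only the $k$-th term of $A_\pm$ contributes to the product with \eqref{T} in (2). Since $b_\pm^k$ vanishes outside $C^\pm_{-1/4}$, Proposition \ref{propag} gives (2).

Lastly, $A_\mp^*e^{-itH_0}=\sum_kF_\mp^k[b_\mp^k]e^{-it\lambda_k(D)}$, and $b_\mp^k$ vanishes on $C^\pm_{1/4}$. So (3) follows from Corollary \ref{point}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection*{Existence and intertwining}
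All the operators involved are bounded, and
\begin{equation}\label{cook}
e^{itH}\tilde J_\pm e^{-itH_0}=\tilde J_\pm+i\int_0^te^{isH}T_\pm e^{-isH_0}\,ds .
\end{equation}
By Lemma \ref{dyn}\,(1) and density, the left side has a strong limit $\Omega_\pm$ as $t\to\pm\infty$. Shifting $t$ shows that $e^{isH}\Omega_\pm=\Omega_\pm e^{isH_0}$, so $\Omega_\pm$ intertwines the spectral measures. Since $\tilde J_\pm$ vanishes on $\HS_\ac(H_0)^\perp$, it follows that $\Ran\Omega_\pm\subset\HS_\ac(H)$.

For $u\in\HS$, the vector $f_t=e^{-itH_0}E_{H_0}(\Gamma)u$ tends weakly to $0$ as $|t|\to\infty$, by the Riemann--Lebesgue lemma. In view of \eqref{Jtilde}, the limits \eqref{WO} exist, and
\[
W^\pm=\Omega_\pm E_{H_0}(\Gamma)=E_H(\Gamma)\Omega_\pm .
\]
This proves i) and the inclusion $\Ran W^\pm\subset E_H(\Gamma)\HS_\ac(H)$.

\subsection*{Isometry}
By Lemma \ref{alg} and the identity $\psi(H_0)f_t=f_t$,
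\[
\|W^\pm u\|^2=\lim_{t\to\pm\infty}(f_t,\tilde J_\pm^*\tilde J_\pm f_t)=\|E_{H_0}(\Gamma)u\|^2 .
\]
This is ii). In particular, $\Ran W^\pm$ is closed.

\subsection*{Completeness}
Multiply \eqref{cook} on the right by $A_\pm$. By Lemma \ref{dyn}, the integrand is compact and its norm is integrable over $\pm s\ge0$. Hence $\Omega_\pm A_\pm\equiv\tilde J_\pm A_\pm$. Taking adjoints in Lemma \ref{alg}, we obtain
\begin{equation}\label{key}
\psi(H)^3\equiv A_+^*\Omega_+^*+A_-^*\Omega_-^* .
\end{equation}
Let $u\in E_H(\Gamma)\HS_\ac(H)$ be orthogonal to $\Ran W^\pm$. Then $\Omega_\pm^*u=(W^\pm)^*u=0$. The vector $u_t=e^{-itH}u$ tends weakly to $0$ and satisfies $\psi(H)u_t=u_t$. Applying \eqref{key} to it gives
\[
u_t=A_\mp^*e^{-itH_0}\Omega_\mp^*u+o(1)\qquad(t\to\pm\infty)
\]
in norm. The right side tends to $0$ by Lemma \ref{dyn}\,(3). Since $\|u_t\|=\|u\|$, we conclude that $u=0$. This proves iii). \qed

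\begin{rem}
Let $P_s$ be the projection onto $\HS_\ac(H)^\perp$. Since $\Omega_\pm^*P_s=0$, \eqref{key} shows that the projection $E_H(\Gamma)P_s$ is compact. So $H$ has no singular continuous spectrum in $\Gamma(H_0)$, and it has finitely many eigenvalues in $\Gamma$, counted with multiplicity.
\end{rem}

\begin{rem}\label{rem:T}
The proof uses only the properties of $\Phi_\pm^k$ stated in Proposition \ref{phase}. The phases of \cite{T3} solve the eikonal equation exactly in a region like $\OO$, for large $|x|$. Take $\supp\psi$ close to $\overline\Gamma$, and multiply their difference from $x\cdot\xi$ by a cutoff such as $\theta$. The result has those properties, with $w_\pm=0$.

On $\Ran E_{H_0}(\Gamma)$, the modifiers of \cite{T3} then agree with \eqref{J} up to a finite rank operator and a scalar cutoff in the amplitude. That cutoff equals $1$ on $C^\pm_{1/2}$ for large $|x|$, so by Corollary \ref{point} it does not affect the limit \eqref{WO}. Hence i)--iii) hold for the modifiers of \cite{T3} as well.
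\end{rem}

\end{document}
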